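# Riesz bases for large perturbations of the harmonic oscillator, and a bounded counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adduci and Mityagin proved that the root functions of $-d^2/dx^2+x^2+b$ form an unconditional basis if $\|bh_n\|_2\to0$, where $h_n$ are the Hermite functions, or if $\|b\|_\infty<1$. We replace decay and smallness by a non-resonance condition. Our theorem covers all complex measures $\mu$ with $\int h_n^2\,d|\mu|\to0$, and non-decaying potentials of any size, including all bounded uniformly continuous functions and $it\operatorname{sgn}x$. We also settle the question whether every bounded potential gives a basis. There is a smooth $b$ with $|b(x)|<1$ everywhere for which the spectrum is real and simple, but the eigenfunctions are not a basis in any order.

## 1. Introduction

Let $H=-d^2/dx^2+x^2$ in $L^2(\mathbb R)$. Its eigenvalues are $\lambda_n=2n+1$, $n\ge0$, with real normalized eigenfunctions $h_n$. For an operator $L$ with compact resolvent, let $P_\lambda$ be the Riesz projection of the eigenvalue $\lambda$. "Simple" always means algebraically simple.

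We say that $L$ has the **basis property** if all but finitely many eigenvalues are simple and
$$f=\sum_{\lambda\in\sigma(L)}P_\lambda f\quad\text{unconditionally, for every }f\in L^2(\mathbb R).\tag{1}$$
Orthonormal bases of the root spaces then combine to a Riesz basis.

### Previous results

* Adduci and Mityagin [AM] proved the basis property for $H+b$ when $\|bh_n\|_2\to0$, and when $\|b\|_\infty<1$. They showed that the constant $1$ is sharp for general bounded operators, but had no counterexample among potentials.
* Shkalikov [Sh] obtained a basis with parentheses when $\sup_n\|bh_n\|_2<\infty$.
* Mityagin and Siegl [MS1, MS2] proved the basis property for $H+W$ when the form $W$ satisfies
$$|W(h_j,h_k)|\le M\omega_j\omega_k,\qquad \omega_j=(1+j)^{-\alpha},\quad\alpha>0.\tag{2}$$
This covers $L^p$ for $1\le p<\infty$, finite measures, $H^{-s}$ for $s<1/4$, and compactly supported elements of $H^{-s}$ for $s<1/2$. The latest version of their criterion [MS3] allows any $\omega$ with $\sum_j\omega_j^2/(1+|n-j|)\to0$.

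In the results without parentheses, either the perturbation has norm less than $1$, or its matrix entries near the diagonal tend to zero. Whether $b\in L^\infty$ suffices is stated as unknown in [MSV]. The case $\|b\|_\infty\ge1$ is also listed as open, for the multidimensional oscillator, in the 2026 paper [MS3].

### New results

A *measure* is a complex Radon measure on $\mathbb R$, possibly of infinite total variation. A function $b$ is identified with $b\,dx$. For $r\ge1$ and $|x|\le r$ put
$$w_r(x)=(r^2-x^2+r^{2/3})^{-1/2},$$
and define
$$\eta_\mu(\delta)=\limsup_{r\to\infty}\ \sup\Big\{\int_Iw_r\,d|\mu|:\ I\subset[-r,r]\text{ an interval},\ |I|\le\delta r\Big\}.$$

We call $\mu$ **admissible** if $\eta_\mu(\delta)\to0$ as $\delta\to0$. By subdivision of intervals, $\eta_\mu(\delta)$ is then finite for all $\delta$. Section 6 shows that each of the following conditions implies admissibility:
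$$\int h_n^2\,d|\mu|\to0;\qquad \mu=b\,dx\text{ with }\sup_n\|bh_n\|_2<\infty;\qquad \|\mu\|_u:=\sup_x|\mu|([x,x+1])<\infty.\tag{3}$$

Put $m_{j,k}=\int h_jh_k\,d\mu$. We call $\mu$ **non-resonant** if
$$m_{n+1,n+1}-m_{n,n}\to0\quad\text{and}\quad m_{n+1,n+2}-m_{n,n+1}\to0.\tag{4}$$

**Theorem 1.** *Let $\mu$ be admissible and let $W$ satisfy (2). The form sum $L=H+\mu+W$ has the basis property in each of the following cases:*

*(a) $\mu$ is non-resonant;*

*(b) $\mu=\mu_0+b$, where $\int h_n^2\,d|\mu_0|\to0$ and $\|b\|_\infty<1$.*

**Corollary 2.** *The operator $H+\mu_0+b_1+b_2+W$ has the basis property whenever $W$ satisfies (2) and:*

*(i) $\int h_n^2\,d|\mu_0|\to0$;*

*(ii) $\|b_1\|_u<\infty$, and $\|b_1(\cdot+t)-b_1\|_u\to0$ as $t\to0$;*

*(iii) $b_2$ is admissible (for example, bounded) and locally absolutely continuous, with $b_2'(x)=o(|x|)$ as $|x|\to\infty$.*

Since $\int|b|h_n^2\le\|bh_n\|_2$, condition (i) alone contains the main theorem of [AM]. It needs no rate of decay, and allows $\sum_{k\in\mathbb Z}c_k\delta_k$ for any $c_k\to0$. In comparison, the criterion of [MS3] forces $\sum|m_{n,n}|/(n+1)<\infty$. That criterion also applies to abstract forms, for which we recover only the case (2).

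Conditions (ii) and (iii) require neither decay nor smallness. Condition (ii) holds for bounded uniformly continuous functions, for locally integrable periodic functions, and for bounded functions that are constant on each interval $(k,k+1)$.

Without non-resonance we have the following result, which extends the basis with parentheses to all admissible measures.

**Theorem 3.** *Let $\mu$ be admissible and let $W$ satisfy (2). Then $L=H+\mu+W$ has compact resolvent and its spectrum lies in a horizontal half-strip. The eigenvalues can be divided into groups of uniformly bounded total multiplicity so that (1) holds with these groups in parentheses. Without parentheses, (1) holds if and only if $\sup_\lambda\|P_\lambda\|<\infty$.*

The last condition can fail for bounded potentials.

**Theorem 4.** *(a) There is $b\in C^\infty(\mathbb R)$, with $|b(x)|<1$ and $b(-x)=\overline{b(x)}$ for all $x$, such that all eigenvalues of $H+b$ are real and simple, but $\sup_\lambda\|P_\lambda\|=\infty$.*

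*(b) For every $\varepsilon>0$ there is $b\in C^\infty(\mathbb R)$, with $\|b\|_\infty\le1+\varepsilon$ and $|b'(x)|\le C|x|$, such that $\|P_\lambda\|$ is unbounded on the simple eigenvalues of $H+b$.*

*In both cases no system of root functions is a Schauder basis.*

Thus the constant $1$ is sharp for potentials, and $o(|x|)$ in Corollary 2 cannot be replaced by $O(|x|)$.

**Method and credit.** We shift the Hermite basis by $n$ and pass to limits on $\ell^2(\mathbb Z)$, in the spirit of the limit operator method [RRS]. Non-resonance makes every limit matrix Toeplitz, which forces the limit spectrum to be simple whatever the size of the perturbation. The use of the vector-valued discrete Hilbert transform comes from [AM]. Summing $|\langle P_\lambda f,g\rangle|$ and proving completeness with large contours are established techniques; see [MS3] and its references. We use standard facts on sectorial forms and the stability of isolated eigenvalues from [K].

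We also use the identities
$$xh_n=\sqrt{\tfrac{n+1}2}\,h_{n+1}+\sqrt{\tfrac n2}\,h_{n-1},\tag{5}$$
$$h_n'=xh_n-\sqrt{2n+2}\,h_{n+1},\qquad h_{n+1}'=-xh_{n+1}+\sqrt{2n+2}\,h_n,\tag{6}$$
and the classical bounds, for $n\ge1$ (see [AM, §5]),
$$\|h_n\|_\infty\le Cn^{-1/12},\qquad h_n(x)^2\le Cn^{-1/2}\ \text{ for }x^2\le 3n/2.\tag{7}$$

## 2. The Green function

Given $r,y\ge1$, define $w$ and an increasing function $\Phi$ by
$$w=w_r,\quad\Phi'=y/r\quad\text{on }[-r,r];\qquad w=|x|^{-1/3},\quad\Phi'=|x|^{1/3}\quad\text{for }|x|>r.$$
In this section the constants $c,C>0$ are absolute. In particular, they do not depend on $y$.

**Lemma 5.** *For $y\ge1$ and $r\ge r_0(y)$, the kernel $G$ of $(H-r^2\mp iy)^{-1}$ satisfies*
$$|G(x,s)|\le C\sqrt{w(x)w(s)}\;e^{-c|\Phi(x)-\Phi(s)|}.\tag{8}$$

*Proof.* By conjugation it suffices to treat $z=r^2+iy$. Let $\psi\ne0$ be the solution of $-\psi''+x^2\psi=z\psi$ that decays at $+\infty$. Then
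$$G(x,s)=\psi(x)\psi(-s)/\Omega\qquad(s\le x),\tag{9}$$
where $\Omega$ is the Wronskian of $\psi$ and $\psi(-\,\cdot)$. The flux
$$F(x)=\operatorname{Im}(\bar\psi\psi')(x)=y\int_x^\infty|\psi|^2$$
is positive and decreasing. In particular $\psi$ has no zeros. Put $a=r-r^{-1/3}$ and $a_1=r+r^{-1/3}$.

*Step 1: $|x|\le a$.* Let $k=\sqrt{r^2-x^2}$. Here $k\ge r^{1/3}$ and $k\asymp1/w$. Put $\xi=\int_0^xk$ and $v=k^{1/2}\psi$, and denote $d/d\xi$ by a dot. Then
$$\ddot v+v=(q-i\kappa)v,\qquad \kappa=y/k^2,\qquad q=-k^{-3/2}(k^{-1/2})''.$$
Moreover
$$\int|q|\,d\xi\le C\int_{-a}^ar^2k^{-5}\,dx\le C.$$

Let $\mathcal E=\frac12(|v|^2+|\dot v|^2)$ and $g=\operatorname{Re}(\bar v\dot v)$. We have $F=\operatorname{Im}(\bar v\dot v)$, so $F\le\mathcal E$ and $|g|\le\mathcal E$. Differentiation gives
$$\dot{\mathcal E}=qg-\kappa F,\qquad \dot F=-\kappa|v|^2,\qquad |v|^2=\mathcal E-\tfrac12\dot g+\tfrac12q|v|^2.\tag{10}$$
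Put $\tau(x)=y\arcsin(x/r)$, so that $d\tau=\kappa\,d\xi$. The first identity in (10) yields
$$c\,e^{-(\tau(x)-\tau(s))}\mathcal E(s)\le\mathcal E(x)\le C\mathcal E(s)\qquad(s\le x).\tag{11}$$

Suppose $\tau(x)-\tau(s)=1$. The maximum and the total variation of $\kappa$ are at most $2yr^{-2/3}$. Use the other two identities in (10), integrate $\kappa\dot g$ by parts, and apply (11). For $r\ge r_0(y)$ this gives
$$F(s)-F(x)=\int_{\xi(s)}^{\xi(x)}\kappa\mathcal E\,d\xi+O(yr^{-2/3})\,\mathcal E(s)\ge c\,\mathcal E(s).$$
Hence $F(x)\le(1-c)F(s)$. Also $\mathcal E(s)\le CF(s)$ whenever $\tau(s)\le\tau(a)-1$. For large $r$ this includes all $s\in[-a,0]$, because $\tau(a)\to y\pi/2>1$. Iterating, and using (11) on the last unit of $\tau$-length, we obtain
$$\mathcal E(x)\le Ce^{-c(\tau(x)-\tau(s))}\mathcal E(s)\qquad(-a\le s\le x\le a).\tag{12}$$

Next put $v_\pm=(v\mp i\dot v)/2$. Then $|v_+|^2+|v_-|^2=\mathcal E$ and $|v_+|^2-|v_-|^2=F>0$. Therefore
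$$
\begin{aligned}
|\Omega|&=2\,|v_+(s)v_+(-s)-v_-(s)v_-(-s)|\\
&\ge2|v_+(-s)|\big(|v_+(s)|-|v_-(s)|\big)\ge F(s)\sqrt{\mathcal E(-s)/\mathcal E(s)}.
\end{aligned}
$$
Taking $s\le0$ gives the following bound, which is symmetric in $s$:
$$|\Omega|\ge c\sqrt{\mathcal E(s)\mathcal E(-s)}\qquad(|s|\le a).\tag{13}$$
Since $|\psi|^2\le Cw\mathcal E$ and $\tau'\ge\Phi'$, formulas (9), (12) and (13) prove (8) on $[-a,a]^2$.

*Step 2: $a\le|x|\le a_1$.* These two intervals have length $2r^{-1/3}$, and $|x^2-z|\le Cr^{2/3}$ on them. Gronwall's inequality gives, on the respective interval,
$$|\psi(x)|\le C\big(|\psi(\pm a)|+r^{-1/3}|\psi'(\pm a)|\big)\le Cr^{-1/6}\mathcal E(\pm a)^{1/2}.$$
Extend $\mathcal E$ by its endpoint values. Then $|\psi|^2\le Cw\mathcal E$ and (13) remain valid. Since $\Phi$ varies by $O(1)$ on these intervals, (8) holds on $[-a_1,a_1]^2$.

*Step 3: the exterior.* For $t\ge a_1$,
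$$-\operatorname{Re}(\bar\psi\psi')(t)=\int_t^\infty\big(|\psi'|^2+(x^2-r^2)|\psi|^2\big)\ge\sqrt{t^2-r^2}\,|\psi(t)|^2\ge c\,\Phi'(t)|\psi(t)|^2.$$
Also $w(t)/w(x)\le1+\Phi(x)-\Phi(t)$ for $x\ge t$. Thus
$$\Big|\frac{\psi(x)}{\psi(t)}\Big|^2\le C\,\frac{w(x)}{w(t)}\,e^{-c(\Phi(x)-\Phi(t))}\qquad(a_1\le t\le x).\tag{14}$$
Integrate $(\psi(-x)/\psi(x))'=\Omega/\psi(x)^2$, and use (14) and $1/w=\Phi'$. For $x\ge a_1$ we get
$$|G(x,x)|\le|G(a_1,a_1)|\,\Big|\frac{\psi(x)}{\psi(a_1)}\Big|^2+\int_{a_1}^x\Big|\frac{\psi(x)}{\psi(t)}\Big|^2dt\le Cw(x).$$
With (9) and (14), this proves (8) for $a_1\le s\le x$, and by reflection for $s\le x\le-a_1$. For all other $s\le x$, use (9) and (14) to replace $x$ by $\min(x,a_1)$ and $s$ by $\max(s,-a_1)$, and apply Step 2. ∎

## 3. Estimates for the perturbation

In Sections 3–5, $\mu$ is admissible and $W$ satisfies (2). Let $\mathcal D=\operatorname{Dom}H^{1/2}$, with antidual $\mathcal D^*$. Write $R_0(z)=(H-z)^{-1}$ and $f_j=\langle f,h_j\rangle$.

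Put $X=L^2(|\mu|)\oplus\ell^1$. Define $B:\mathcal D\to X$ and $A:X\to\mathcal D^*$ by
$$Bf=(B_1f,B_2f)=\big(f,(\omega_jf_j)_j\big),$$
$$\langle A(\varphi,\xi),g\rangle=\int\varphi\bar g\,d\mu+\sum_{j,k}\omega_j^{-1}\xi_jW(h_j,h_k)\bar g_k.$$
Then $V=AB$ represents the form $\mu+W$, and
$$|\langle Au,g\rangle|\le C\|u\|_X\|Bg\|_X.\tag{15}$$
Let $Q(z)=BR_0(z)A$.

**Lemma 6.** *(a) For every $\varepsilon>0$, $\|Bf\|^2\le\varepsilon\|H^{1/2}f\|^2+C_\varepsilon\|f\|^2$.*

*(b) We have $\sup_n\|Bh_n\|<\infty$. Moreover $\limsup_n\int h_n^2\,d|\mu|\le C\eta_\mu(1)$, with $C$ absolute.*

*(c) As $|\operatorname{Im}z|\to\infty$, $\|Q(z)\|+\|BR_0(z)\|+\|R_0(z)A\|\to0$ uniformly in $\operatorname{Re}z$.*

*(d) For fixed $\rho>0$ let*
$$a_n(f)=\sup\{\|BR_0(z)f\|:\ |z-\lambda_n|\le\rho,\ \operatorname{dist}(z,\sigma(H))\ge\tfrac12\}.$$
*Then $\sum_na_n(f)^2\le C_\rho\|f\|^2$.*

*Proof.* (a) We have $w_t\ge ct^{-1/2}$ on $t-1\le|x|\le t$. So admissibility gives $|\mu|([x,x+1])\le C(1+|x|)^{1/2}$. Consequently
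$$\|B_1f\|^2\le C\int(1+|x|)^{1/2}\big(|f|^2+|f||f'|\big)\,dx,$$
which implies the claim for $B_1$. For $B_2$, use
$$\|B_2f\|^2\le\|(H+t)^{1/2}f\|^2\sum_j\frac{\omega_j^2}{\lambda_j+t}$$
with $t$ large.

(b) The operator $Q_1(z)=B_1R_0(z)B_1^*$ on $L^2(|\mu|)$ has kernel $G$. Lemma 5 and the Schur test with test function $w^{1/2}$ give
$$\|Q_1(r^2\pm iy)\|\le C\sup\Big\{\int_Iw\,d|\mu|:\ I\text{ an interval},\ |\Phi(I)|\le1\Big\}.$$
Split $I$ at $\pm r$. The part in $[-r,r]$ has length at most $r/y$. An exterior part with outer endpoint $\pm t$ has length at most $2t^{-1/3}$, and $w\le Cw_t$ on it. Hence
$$\limsup_{E\to+\infty}\|Q_1(E\pm iy)\|\le C\eta_\mu(1/y)\qquad(y\ge1),\tag{16}$$
with $C$ absolute. Since $\operatorname{Im}R_0(\lambda_n+i)\ge\langle\cdot,h_n\rangle h_n$, we have $\|B_1h_n\|^2\le\|Q_1(\lambda_n+i)\|$. Together with $\|B_2h_n\|\le1$, this proves (b).

(c) By (b) and (15), for $|\operatorname{Im}z|\ge1$,
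$$\|BR_0(z)\|+\|R_0(z)A\|\le C\Big(\sum_j|\lambda_j-z|^{-2}\Big)^{1/2}\le C|\operatorname{Im}z|^{-1/2}.$$
The three blocks of $Q(z)$ that involve $\ell^1$ have norm at most $C\sum_j\omega_j/|\lambda_j-z|$. This tends to zero uniformly by Hölder's inequality, since $\omega\in\ell^p$ for some finite $p$. The remaining block has the same norm as $Q_1(z)$.

By (a), $\|Q_1(E+iy)\|\to0$ as $E\to-\infty$. Given $\varepsilon>0$, (16) therefore provides $y_0$ with
$$\limsup_{|E|\to\infty}\|Q_1(E+iy_0)\|<\varepsilon.$$
In the half-plane $\operatorname{Im}z\ge y_0$, the function $Q_1$ is analytic and $O(1+|z|)$. By Phragmén–Lindelöf it is bounded there, so it is the Poisson integral of its boundary values. Thus $\limsup_{y\to\infty}\sup_E\|Q_1(E+iy)\|\le\varepsilon$. Taking adjoints handles the lower half-plane.

(d) For the points $z$ in question, the resolvent identity and (b) give
$$\|B(R_0(z)-R_0(\lambda_n+i))f\|\le C_\rho\sum_j\frac{|f_j|}{(1+|n-j|)^2}.$$
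So it suffices to treat $z=\lambda_n+i$. The first component is
$$B_1R_0(\lambda_n+i)f=\sum_j\frac{f_jB_1h_j}{2(j-n)-i}.$$
This convolution kernel differs from a multiple of the discrete Hilbert kernel by an $\ell^1$ sequence. It therefore acts boundedly on Hilbert-space-valued $\ell^2$, and (b) gives the required bound.

The second component has norm at most $C\sum_j\omega_j|f_j|/(1+|n-j|)$. For $j\ge n/2$, use $\omega_j\le(1+|n-j|)^{-\alpha}$ and Young's inequality. The remaining sum is at most $C(n+1)^{-1}\sum_{j\le n}|f_j|$, and Hardy's inequality applies. ∎

By (a) and (15), the form sum $L=H+V$ is sectorial with compact resolvent $R(z)$, which extends to a map $\mathcal D^*\to\mathcal D$.

Fix $Y\ge2$ such that the sum in (c) is at most $1/2$ for $|\operatorname{Im}z|\ge Y$. For such $z$ and $0\le t\le1$,
$$(H+tV-z)^{-1}=R_0+\sum_{m\ge1}(-t)^mR_0AQ^{m-1}BR_0.\tag{17}$$
In particular, the spectrum lies in a half-strip with $|\operatorname{Im}z|<Y$.

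For $z\notin\sigma(L)\cup\sigma(H)$, the second resolvent identity gives
$$R(z)-R_0(z)=-R_0(z)A\,T(z)\,BR_0(z),\qquad T(z)=1-BR(z)A.\tag{18}$$
We claim that
$$\|T(z)\|\le C(1+\|R(z)\|).\tag{19}$$
If $|\operatorname{Im}z|\ge Y$, then $T=(1+Q)^{-1}$ has norm at most $2$. Otherwise put $z_0=\operatorname{Re}z+iY$ and write
$$R(z)=R(z_0)+(z-z_0)R(z_0)^2+(z-z_0)^2R(z_0)R(z)R(z_0).$$
By (17), the operators $BR(z_0)A$, $BR(z_0)$ and $R(z_0)A$ are uniformly bounded. This proves (19).

## 4. Limit spectra

Let $(e_j)$ be the standard basis of $\ell^2(\mathbb Z)$, and let $De_j=2je_j$. Define isometries $J_n:L^2(\mathbb R)\to\ell^2(\mathbb Z)$ by $J_nh_k=e_{k-n}$. Put
$$v^{(n)}_{j,l}=\langle Vh_{n+l},h_{n+j}\rangle,$$
with value $0$ if $n+j<0$ or $n+l<0$. These numbers are uniformly bounded. So every sequence $n\to\infty$ has a subsequence along which $v^{(n)}$ converges entrywise. We call any such limit $\beta$ a *limit matrix*.

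**Lemma 7.** *Suppose $v^{(n)}\to\beta$ along a sequence. Along that sequence, for $0\le t\le1$, the operators*
$$K_n(t)=J_n(H+tV-\lambda_n-iY)^{-1}J_n^*$$
*converge in norm to a compact operator $K_\beta(t)$. The limit depends only on $\beta,t,Y$ and is norm continuous in $t$. If $\beta$ is an operator of norm less than $1$, then $K_\beta(t)=(D+t\beta-iY)^{-1}$.*

*Proof.* The $m$-th term of (17) has norm at most $2^{-m}$, so it suffices to treat each term separately. Put $p_j=(2j-iY)^{-1}$. The term $m=0$ converges to $\operatorname{diag}(p_j)$.

For $m\ge1$, replace each of the $m+1$ factors $R_0(\lambda_n+iY)$ by
$$R_0(\lambda_n+iY)-R_0(\lambda_n+is).$$
By Lemma 6(c), the error tends to zero as $s\to\infty$, uniformly in $n$. Apart from the factor $(-t)^m$, the modified term is
$$\sum_{j_0,\dots,j_m}p^s_{j_0}\,v^{(n)}_{j_0,j_1}\,p^s_{j_1}\cdots v^{(n)}_{j_{m-1},j_m}\,p^s_{j_m}\,\langle\cdot,e_{j_m}\rangle e_{j_0},\qquad p_j^s=p_j-\frac1{2j-is}.$$
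Since $p^s\in\ell^1(\mathbb Z)$, this converges in norm, by dominated convergence, to the same sum with $\beta$ in place of $v^{(n)}$. Letting $s\to\infty$ shows that the original term converges, with a limit determined by $\beta$ and $Y$.

If $\beta$ is bounded, that limit is $(D-iY)^{-1}[\beta(D-iY)^{-1}]^m$, because $p^s\to p$ uniformly. Summing over $m$ proves all the claims. ∎

Define the *limit spectrum*, with algebraic multiplicities, by
$$\Sigma_\beta(t)=\{iY+1/\nu:\ 0\ne\nu\in\sigma(K_\beta(t))\},\qquad\Sigma_\beta=\Sigma_\beta(1).$$
It has no finite accumulation point. We have
$$J_n(H+tV-\lambda_n-\zeta)^{-1}J_n^*=K_n(t)\big(1-(\zeta-iY)K_n(t)\big)^{-1}.$$
So Lemma 7 has the following consequence along the given sequence.

**(C)** These shifted resolvents converge in norm, uniformly for $\zeta$ in compact sets disjoint from $\Sigma_\beta(t)$. The Riesz projections for contours avoiding $\Sigma_\beta(t)$ converge in norm. The eigenvalues of $H+tV-\lambda_n$ converge locally, with multiplicities, to $\Sigma_\beta(t)$.

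In particular $\Sigma_\beta(t)\subset\{|\operatorname{Im}\zeta|\le Y\}$.

**Lemma 8.** *If $\mu$ is non-resonant, then every $\Sigma_\beta$ has the form $\zeta_0+2\mathbb Z$, and all its points are simple.*

*Proof.* By (2), $W$ does not contribute to $\beta$. Thus $\beta_{j,l}=\lim m_{n+j,n+l}$, and $\beta$ is symmetric. Apply (5) to both sides of
$$\int(xh_{n+j})h_{n+l}\,d\mu=\int h_{n+j}(xh_{n+l})\,d\mu,$$
divide by $\sqrt{n/2}$, and pass to the limit. With $l=j+k$, the result is
$$\beta_{j,j+k+1}-\beta_{j-1,j+k}=\beta_{j+1,j+k}-\beta_{j,j+k-1}.$$
So diagonal $k+1$ of $\beta$ is constant whenever diagonal $k-1$ is. Diagonals $0$ and $1$ are constant by (4). Hence $\beta$ is Toeplitz.

It follows that $v^{(n+1)}\to\beta$ along the same sequence. By (C), the eigenvalues of $H+tV-\lambda_{n+1}$ converge both to $\Sigma_\beta(t)$ and to $\Sigma_\beta(t)-2$. Thus $\Sigma_\beta(t)$ is $2$-periodic, with multiplicities.

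Count its points in a rectangle $x_0<\operatorname{Re}\zeta<x_0+2$, $|\operatorname{Im}\zeta|<Y+1$, whose boundary avoids it. By periodicity the count does not depend on $x_0$. By continuity of $K_\beta(t)$ it is locally constant in $t$. At $t=0$ it equals $1$, so it equals $1$ at $t=1$. ∎

## 5. Proofs of Theorems 3 and 1

**Proof of Theorem 3.** For all large $n$ there is $x_n\in[\lambda_n+\frac12,\lambda_n+\frac32]$ with
$$\sup_{|y|\le Y}\|R(x_n+iy)\|\le C,\tag{20}$$
where $C$ does not depend on $n$. Otherwise the best possible bound would tend to infinity along a sequence, which we may assume has a limit matrix $\beta$. Some vertical segment $x+i[-Y,Y]$ with $x\in[\frac12,\frac32]$ avoids the discrete set $\Sigma_\beta$, and (C) gives a contradiction.

Fix a large $n_0$. For $n>n_0$, let $\Pi_n$ be the Riesz projection of $L$ for the rectangle
$$x_{n-1}<\operatorname{Re}z<x_n,\qquad|\operatorname{Im}z|<Y.$$
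Let $\Pi_{n_0}$ correspond to the finitely many remaining eigenvalues. The same subsequence argument shows that $\sup_n\operatorname{rank}\Pi_n<\infty$.

By (19) and (20), $T$ is uniformly bounded on the boundaries of these rectangles. The $n$-th rectangle contains exactly one eigenvalue of $H$, namely $\lambda_n$. Integrating (18) and using (15), we get
$$|\langle\Pi_nf,g\rangle-f_n\bar g_n|\le Ca_n(f)a_n(g)\qquad(n>n_0),$$
with $\rho=Y+2$ in Lemma 6(d). Therefore
$$\sum_{n\ge n_0}|\langle\Pi_nf,g\rangle|\le C\|f\|\|g\|.\tag{21}$$

Now let $f,g$ be finite combinations of Hermite functions. On the boundary of the square with vertices $\pm x_N\pm ix_N$, the operator $T(z)$ is bounded uniformly for large $N$. This follows from (19), (20) and, on the left side, sectoriality. On that boundary $\|BR_0(z)f\|$ and $\|BR_0(\bar z)g\|$ are $O(1/N)$. Integrating (18) gives
$$\sum_{n=n_0}^N\langle\Pi_nf,g\rangle=\langle f,g\rangle+O(1/N).$$
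By (21), the identity $\sum_n\langle\Pi_nf,g\rangle=\langle f,g\rangle$ extends to all $f,g\in L^2$. So the ranges of the disjoint projections $\Pi_n$ span a dense subspace. All finite sums of distinct $\Pi_n$ are uniformly bounded, again by (21). Hence $f=\sum_n\Pi_nf$ unconditionally.

Averaging $\|\sum\pm\Pi_nf\|^2$ over the signs gives $\sum\|\Pi_nf\|^2\le C\|f\|^2$, and the same holds for $\Pi_n^*$. If $\lambda$ belongs to the $n$-th group, then
$$|\langle P_\lambda f,g\rangle|\le\|P_\lambda\|\,\|\Pi_nf\|\,\|\Pi_n^*g\|.$$
The groups have bounded size. So $\sup\|P_\lambda\|<\infty$ implies (21) for the family $(P_\lambda)$, and (1) follows as before. The converse follows from the uniform boundedness principle. ∎

**Proof of Theorem 1.** We first show that every limit spectrum is simple. In case (a) this is Lemma 8.

In case (b), neither $\mu_0$ nor $W$ contributes to $\beta$. So $\|\beta\|\le\|b\|_\infty<1$, and $\Sigma_\beta=\sigma(D+\beta)$ by Lemma 7. For $0\le t\le1$, the spectrum of $D+t\beta$ lies in the disjoint discs $|\zeta-2j|\le\|\beta\|$. By continuity in $t$, each disc contains exactly one eigenvalue, counted with multiplicity.

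Suppose now that $L$ has distinct eigenvalues $z_k$ which are all multiple, or for which $\|P_{z_k}\|\to\infty$. Choose $n_k\to\infty$ with $z_k-\lambda_{n_k}$ bounded. Along a subsequence, $v^{(n_k)}\to\beta$ and $z_k-\lambda_{n_k}\to\zeta\in\Sigma_\beta$. Since $\zeta$ is simple, (C) shows that the $P_{z_k}$ eventually have rank one and bounded norm. This is a contradiction, and Theorem 3 completes the proof. ∎

## 6. Proof of Corollary 2

**The conditions (3) imply admissibility.** For an interval $I\subset[-r,r]$ with $|I|\le\delta r$ we have $\int_Iw_r\,dx\le C\sqrt\delta$. Since $w_r\le r^{-1/3}$ and $w_r$ is monotone on each half of $[-r,r]$, it follows that
$$\eta_\mu(\delta)\le C\|\mu\|_u\sqrt\delta.\tag{22}$$
This handles the third condition.

For the other two, put $\sigma=r^{2/3}$ and $E=r^2+\sigma$. We claim that
$$w_r(x)\le C\sum_jc_j(r)h_j(x)^2\quad(|x|\le r),\qquad c_j(r)=\frac{\sigma}{(\lambda_j-E)^2+\sigma^2}.\tag{23}$$
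Let $k(t)=\sqrt{E-t^2}$, so that $k(x)=1/w_r(x)\ge r^{1/3}$. Put $\ell=k(x)/(10\sigma)$. For $|t-x|\le\ell$,
$$|k(t)^2-k(x)^2|\le3r\ell\le0.3\,k(x)^2.$$
Hence $\ell^{-2}$, $k(t)/\ell$ and $|k'(t)|$ are all $O(\sigma)$ there. Fix $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$, and set
$$\varphi(t)=\chi\Big(\frac{t-x}\ell\Big)\exp\Big(i\int_x^tk\Big).$$
Differentiation gives $\|(H-E-i\sigma)\varphi\|^2\le C\sigma^2\ell\le C\sigma k(x)$. Expanding $\varphi$ in Hermite functions and applying Cauchy–Schwarz,
$$1=|\varphi(x)|^2\le C\sigma k(x)\sum_j\frac{h_j(x)^2}{(\lambda_j-E)^2+\sigma^2}.$$
This is (23).

We have $\sum_jc_j(r)\le C$ and $c_j(r)\le r^{-2/3}$. So $\int h_n^2\,d|\mu|\to0$ implies $\int_{[-r,r]}w_r\,d|\mu|\to0$. If $\sup\|bh_n\|_2<\infty$, then (23) gives $\int_{-r}^r|b|^2w_r\le C$, and Cauchy–Schwarz gives $\eta_b(\delta)\le C\delta^{1/4}$.

**Non-resonance.** Admissible non-resonant measures form a vector space, so we may treat the three terms separately.

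For $\mu_0$, all entries in (4) tend to zero.

For $b_2$, the bounds (7) and $\int|x|h_n^2\le\sqrt{n+1/2}$ give $\int|b_2'|h_n^2=o(\sqrt n)$. By (5) and (6),
$$(h_nh_{n+1})'=\sqrt{2n+2}\,(h_n^2-h_{n+1}^2),\qquad (h_n^2)'=\sqrt{2n}\,h_{n-1}h_n-\sqrt{2n+2}\,h_nh_{n+1}.$$
Multiply by $b_2$, integrate by parts, and divide by $\sqrt n$. Since the $m_{j,k}$ are bounded, (4) follows.

Finally, the mollifications of $b_1$ are bounded with bounded derivative, and so are non-resonant by the previous paragraph. They converge to $b_1$ in $\|\cdot\|_u$. By Lemma 6(b) and (22), $\limsup_n\int h_n^2\,d|\mu|\le C\|\mu\|_u$, so (4) passes to the limit.

Theorem 1(a) now applies. ∎

## 7. Proof of Theorem 4

### A unimodular potential with a Jordan block

Put
$$\phi_n=h_n+ih_{n+1},\qquad u_n=\overline{\phi_n}/\phi_n.$$
The function $\phi_n$ has no real zeros: by (6), such a zero would be a double zero of $h_n$. So $u_n$ is smooth, $|u_n|=1$, and $u_n(-x)=\overline{u_n(x)}$. Since $(H-\lambda_n-1)\phi_n=-\overline{\phi_n}$, we have
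$$(H+u_n)\phi_n=(\lambda_n+1)\phi_n,\qquad\int\phi_n^2\,dx=0.\tag{24}$$

We need two estimates. By (6),
$$|u_n'|=\frac{2|h_nh_{n+1}'-h_n'h_{n+1}|}{|\phi_n|^2}\le2\big(\sqrt{2n+2}+|x|\big).\tag{25}$$
Next, $\int x^2|\phi_n|^2=2n+2$, so (5) and Cauchy–Schwarz give
$$\frac{n+1}2=\Big(\int xh_nh_{n+1}\Big)^2\le(2n+2)\int\frac{h_n^2h_{n+1}^2}{|\phi_n|^2}.$$
Therefore
$$\operatorname{Re}\int u_nh_n^2=1-2\int\frac{h_n^2h_{n+1}^2}{|\phi_n|^2}\le\frac12.\tag{26}$$

### The Jordan block survives in the limit

Let $\mathcal B$ be the set of operators on $\ell^2(\mathbb Z)$ of norm at most $2$, with the topology of entrywise convergence. It is compact and metrizable.

The map $\gamma\mapsto(D+\gamma-3i)^{-1}$ is continuous from $\mathcal B$ to the norm topology. Indeed, a diagonal square root $S$ of $(D-3i)^{-1}$ is compact, so $\gamma\mapsto S\gamma S$ is continuous in this sense. The resolvent equals $S(1+S\gamma S)^{-1}S$, and $\|S\gamma S\|\le2/3$.

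For bounded $b$ write $[b]_n=J_nbJ_n^*$. Then $D+[b]_n$ is the orthogonal sum of a copy of $H+b-\lambda_n$ and $\operatorname{diag}(2j)_{j<-n}$.

Fix an infinite set $\mathcal N\subset\mathbb N$ along which $[u_n]_n\to\beta$. The matrix $\beta$ is symmetric and $\|\beta\|\le1$. By (24), $\phi=e_0+ie_1$ lies in $\ker(D+\beta-1)$.

Any $\psi$ in this kernel satisfies $\|(D-1)\psi\|\le\|\psi\|$, which forces $\psi\in\operatorname{span}(e_0,e_1)$. By (26), $\beta_{0,0}\ne1$, so $e_0$ is not in the kernel. Thus the kernel is $\mathbb C\phi$, and by symmetry the kernel of the adjoint is $\mathbb C\bar\phi$. Since $\langle\phi,\bar\phi\rangle=0$, the Fredholm alternative provides an associated vector.

For $0\le t<1$, the operator $D+t\beta$ has exactly one eigenvalue, which is simple, in each disc $|\zeta-2j|\le t$, and no others. Letting $t\uparrow1$ shows that the eigenvalue $1$ of $D+\beta$ has multiplicity at most $2$. So it carries a Jordan block of size exactly $2$.

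Choose a small circle about $1$ that separates it from the rest of $\sigma(D+\beta)$. For $\gamma$ in an open neighbourhood $\mathcal U\subset\mathcal B$ of $\beta$, the corresponding Riesz projection $\Pi(\gamma)$ of $D+\gamma$ has rank two. Let $\zeta_1,\zeta_2$ be the enclosed eigenvalues, and put
$$N(\gamma)=\Big(D+\gamma-\frac{\zeta_1+\zeta_2}2\Big)\Pi(\gamma),\qquad\Delta(\gamma)=2\operatorname{tr}N(\gamma)^2=(\zeta_1-\zeta_2)^2.$$
Both depend continuously on $\gamma$. We have $\Delta(\beta)=0$ and $N(\beta)\ne0$. Shrink $\mathcal U$ so that $\|N\|\ge c>0$ on it.

If $\Delta(\gamma)\ne0$, the two eigenvalues are simple, and their projections satisfy $N=\frac12(\zeta_1-\zeta_2)(P_{\zeta_1}-P_{\zeta_2})$. Hence
$$\|P_{\zeta_1}\|+\|P_{\zeta_2}\|\ge2c\,|\Delta(\gamma)|^{-1/2}.$$
To obtain unbounded projections at simple eigenvalues of $H+b$, it therefore suffices to find $n_k$ such that, for large $k$,
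$$[b]_{n_k}\in\mathcal U\quad\text{and}\quad0\ne\Delta([b]_{n_k})\to0.\tag{27}$$

### Proof of (a)

By (7), the $L^2$-mass of $h_n$ on any fixed bounded interval tends to zero. We can therefore choose inductively radii $r_k\uparrow\infty$, indices $n_k\in\mathcal N$ with $n_k\ge k$, and even smooth functions $\chi_k$ such that
$$0\le\chi_k<1,\qquad\operatorname{supp}\chi_k\subset\{r_{k-1}<|x|<r_k\},$$
$$\|(1-\chi_k)h_{n_k+j}\|_2\le1/k\quad\text{for }|j|\le k.$$
Set
$$b=\sum_k\chi_ku_{n_k}.$$
Then $b$ is smooth, $|b|<1$ everywhere, and $b(-x)=\overline{b(x)}$. Since $|b-u_{n_k}|\le2(1-\chi_k)$, we have $[b]_{n_k}\to\beta$.

If $(H+tb)\psi=z\psi$ with $\psi\ne0$ and $0\le t\le1$, then
$$\operatorname{dist}(z,\sigma(H))\,\|\psi\|\le\|b\psi\|<\|\psi\|.$$
So the spectrum stays in the disjoint open discs $|z-\lambda_n|<1$ and never meets their boundaries. By continuity in $t$, each disc contains exactly one eigenvalue of $H+b$, and it is simple. The symmetry $\psi(x)\mapsto\overline{\psi(-x)}$ makes the spectrum invariant under conjugation, so these eigenvalues are real.

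Simplicity gives $\Delta([b]_{n_k})\ne0$, and continuity gives $\Delta([b]_{n_k})\to0$. Thus (27) holds.

### Proof of (b)

For $0<\delta<1$ and fixed $j$, (7) and Chebyshev's inequality give
$$\limsup_{n\to\infty}\int_{|x|\notin[\delta\sqrt n,\ \sqrt n/\delta]}h_{n+j}^2\,dx\le C\delta.\tag{28}$$
Choose a smooth $\chi_\delta$ with values in $[0,1]$, supported in $\delta/2\le|x|\le2/\delta$ and equal to $1$ on $\delta\le|x|\le1/\delta$. Put
$$g_n(x)=\chi_\delta(x/\sqrt n)\,u_n(x).$$
By (25), $|g_n'(x)|\le C_\delta|x|$. Let $\beta_\delta$ be a limit of $[g_n]_n$ along a subsequence of $\mathcal N$. By (28), $\beta_\delta\to\beta$ in $\mathcal B$ as $\delta\to0$.

Take a closed disc $U\subset\mathbb C$ centred at $1$, of radius less than $\min(\varepsilon,1)$, with $t\beta\in\mathcal U$ for all $t\in U$. For small $\delta$ we also have $t\beta_\delta\in\mathcal U$ for all $t\in U$. The analytic functions $\Delta_\delta(t)=\Delta(t\beta_\delta)$ converge uniformly on $U$ to $\Delta(t\beta)$.

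The limit vanishes at $t=1$, but not at real $t<1$. By Hurwitz's theorem, we can fix $\delta$ so that $\Delta_\delta$ has an isolated zero $t_*$ in the interior of $U$.

From the subsequence defining $\beta_\delta$, choose $n_k$ so that $n_{k+1}/n_k\to\infty$ and the supports of the $g_{n_k}$ are disjoint. For $\mathbf t=(t_k)\in U^{\mathbb N}$ put
$$b_{\mathbf t}=\sum_kt_kg_{n_k}.$$
This function is smooth, $\|b_{\mathbf t}\|_\infty\le1+\varepsilon$, and $|b_{\mathbf t}'(x)|\le C|x|$.

By (28) and the sparseness of $(n_k)$, the mass of $h_{n_k+j}$ on $\bigcup_{l\ne k}\operatorname{supp}g_{n_l}$ tends to zero for each $j$. So $[b_{\mathbf t}]_{n_k}-t_k\beta_\delta\to0$ entrywise, uniformly in $\mathbf t$. By compactness, $[b_{\mathbf t}]_{n_k}\in\mathcal U$ for all $\mathbf t$ once $k$ is large, and
$$\epsilon_k:=\sup_{\mathbf t}\big|\Delta([b_{\mathbf t}]_{n_k})-\Delta_\delta(t_k)\big|\to0.$$
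Since $t_*$ is an isolated zero, we can choose $t_k\to t_*$ so slowly that $|\Delta_\delta(t_k)|>\epsilon_k$ for all large $k$. Then $b=b_{\mathbf t}$ satisfies (27).

### No Schauder basis

A Schauder basis of root functions must contain an eigenfunction for every simple eigenvalue $\lambda$, since otherwise $P_\lambda$ would annihilate the whole basis. The corresponding coordinate projection is $P_\lambda$. Coordinate projections of a Schauder basis are uniformly bounded, so no such basis exists in either case. ∎

**Higher dimensions.** Take $b$ from part (a) and consider $-\Delta+|x|^2+b(x_1)$ in $L^2(\mathbb R^d)$. As above, its spectrum lies in the open unit discs centred at the points $2n+d$. On the reducing subspace $L^2(\mathbb R)\otimes h_0^{\otimes(d-1)}$ it acts as $H+b+d-1$. So the Riesz projections of these discs are not uniformly bounded. The Riesz property therefore fails in every dimension for a potential with $\|b\|_\infty=1$, which answers the $L^\infty$ question of [MS3] for the harmonic oscillator.
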